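# The Chow ring of spaces of rational curves in toric orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space of genus 0 stable maps to a toric variety or orbifold is in general singular and reducible. We resolve each of its irreducible components by subdividing a cone complex of metric trees. For every such target, every degree and every positive number of markings, we give generators and a complete set of relations for the rational Chow ring of the resolved main component. This ring equals the cohomology ring. The singular space itself has Hodge–Tate cohomology, and its Chow groups are the lowest weight part of its homology.

## Introduction

The moduli spaces of genus 0 stable maps to $\mathbb P^n$ are smooth, and their intersection rings are well understood. Behrend and O'Halloran [BO] computed the cohomology ring in low degree. Oprea [Op] proved that it is tautological, also for flag varieties of type A. Mustață and Mustață [MM] gave a presentation of $A^*(\overline M_{0,1}(\mathbb P^n,d))$, by factoring the contraction onto a space of polynomials into weighted blow-ups.

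All of this work uses the convexity of the target. The natural targets of Givental's mirror theorem [Gi] are toric, and these are rarely convex. Already for the blow-up of $\mathbb P^2$ at a point, the space of conics has a second component of the same dimension as the first. It parametrizes a double cover of the exceptional curve attached to a double cover of a fibre. For orbifolds, even positive line bundles acquire first cohomology on nodal rational curves [CG+], so weighted projective stacks present the same difficulty.

This paper treats all toric targets. Let $X$ be a smooth toric Deligne–Mumford stack with projective coarse space, and let $\overline M=\overline M_{0,m}(X,\beta)$ with $m\ge1$. We prove the following.

* The Chow groups of $\overline M$ are spanned by finitely many combinatorial loci, and map isomorphically onto the lowest weight part of the homology (Proposition 1.3).
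* Each irreducible component of $\overline M$ is resolved by a toroidal modification of a stack of domain curves. The Chow ring of the resolution equals its cohomology ring (Propositions 2.2 and 3.5).
* For the main component, the modification is prescribed by one explicit piecewise linear function for each toric divisor (Proposition 2.5). The Chow ring of the resolution is a ring of piecewise polynomials modulo three explicit families of relations (Theorem 3.4).

The last statement is the main result. When $X=\mathbb P^n$ no modification is needed, and it describes the ring computed in [MM]. In general the resolution depends on the choice of a subdivision, and our list of relations is not minimal.

The starting observation is elementary. On a smooth rational curve, the Plücker coordinates of a complete linear system with respect to a set of points are Vandermonde determinants, which never vanish. In a versal degeneration they are therefore monomials in the smoothing parameters. This step is special to genus 0 and to line bundles, and we obtain nothing for higher genus or for nonabelian quotients.

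The idea of modifying a stack of curves until a direct image becomes locally free comes from the work of Vakil–Zinger [VZ] and Hu–Li [HL] in genus 1. It was given a tropical form by Ranganathan, Santos-Parker and Wise [RSW], and Song [So] has studied the homology of the resulting space. Cobos Rabano, Mann, Manolache and Picciotto [CMMP] perform such blow-ups in all genera for a large class of GIT quotients, where the result need not be smooth. Ranganathan [Ra] described spaces of rational curves in toric varieties tropically, with the boundary contacts marked and prescribed. Here we work with ordinary stable maps. Computing by excision from a stack of prestable curves follows Bae and Schmitt [BS]. Our model of that stack adapts the trees of affine spaces of Chen, Gibney and Krashen [CGK].

Section 1 describes $\overline M$ and its Chow groups. Section 2 constructs the resolutions and locates the base points of their linear systems. Section 3 computes the Chow ring, using two formulas proved in the Appendix. We work over $\mathbb C$, and all Chow and cohomology groups have rational coefficients.

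## 1. A description of the space of stable maps

**Notation.** A torus $T$ acts on $\mathbb C^N$ with characters $D_1,\dots,D_N$, and $X=[U/T]$, where
$$U=\mathbb C^N\setminus\bigcup_P\{x_i=0\text{ for all }i\in P\}.$$
The sets $P\subset\{1,\dots,N\}$ are the *primitive collections*. We fix a character $\theta$ which is ample on the coarse space of $X$. The space $\overline M$ is the proper Deligne–Mumford stack of twisted stable maps [AV], with fixed monodromies in $T$ at the markings. When $X$ is a variety, all monodromies are trivial.

A map from a twisted curve $C$ to $X$ consists of a $T$-torsor on $C$ and sections $s_i$ of the line bundles $L_i$ associated to the $D_i$. The sections must have no *base point*, that is, no point at which $s_i=0$ for all $i$ in some primitive collection.

**Definition 1.1.** The *type* of a genus 0 twisted curve with a $T$-torsor is its dual tree, labelled by the degree of the torsor on each component and by its monodromy at each special point. We always assume that $C\to BT$ is representable.

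Consider the finitely many types obtained from types of points of $\overline M$ by contracting edges. Let $\mathfrak B$ be the stack of curves with $T$-torsors of these types. It is smooth of finite type, and the nodal curves form a normal crossings divisor. Indeed, this holds for the stack of twisted curves [Ol], and torsors on curves are unobstructed.

Each type $\tau$ defines a smooth irreducible stratum $\mathfrak B_\tau^\circ$. Near this stratum the boundary has one equation $t_e$ for each edge $e$ of $\tau$. The node $e$ of the coarse curve has equation $xy=t_e^{r_e}$, where $r_e$ is the order of the monodromy.

Let $\pi:\mathcal C\to\mathfrak B$ be the universal curve. By duality, sections of $L_i$ are parametrized by
$$\mathrm{Sec}_i=\operatorname{Spec}\operatorname{Sym}\mathcal F_i,\qquad \mathcal F_i=R^1\pi_*(L_i^\vee\otimes\omega_\pi).$$
Write $\mathrm{Sec}$ for the fibre product of the $\mathrm{Sec}_i$ over $\mathfrak B$. In each of our types, all vertices have nonnegative $\theta$-degree, and those of degree zero have at least three special points. Hence $\overline M$ is exactly the open substack of $\mathrm{Sec}$ where there is no base point.

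**Lemma 1.2.** *For a line bundle $L$ on a genus 0 twisted curve $C$, the number $h^0(C,L)$ depends only on the type of $(C,L)$.*

*Proof.* On an irreducible curve, $L$ pushes forward to $\mathcal O_{\mathbb P^1}(a)$, where $a$ is the degree minus the sum of the ages.

In general, write $C=C'\cup C''$, where $C''$ is an irreducible tail attached at $q$. If $L$ has nontrivial monodromy at $q$, there is no gluing condition and the two values of $h^0$ add. Suppose the monodromy is trivial, and let $a$ be the integer attached to $C''$. If $a\ge0$, then $h^0(C,L)=h^0(C',L)+a$. If $a<0$, then $h^0(C,L)=h^0(C',L(-q))$. Induction on the number of components finishes the proof. ∎

Thus the locus $M_\tau\subset\overline M$ of maps of type $\tau$ is open in a vector bundle over $\mathfrak B^\circ_\tau$. It is smooth, and irreducible if nonempty. Every irreducible component of $\overline M$ is the closure of some $M_\tau$. The closure of the locus $M$ of maps with smooth domain is the *main component*.

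To describe the Chow groups we need a finer decomposition. The *refined type* of a stable map records its type and the components on which each $s_i$ vanishes identically. For the remaining sections on each component, it records their orders at the special points, and the unordered list of their nonzero vectors of orders at the other points.

**Proposition 1.3.** *The group $A_*(\overline M)$ is spanned by the closures of the loci of fixed refined type. The cycle map*
$$A_k(\overline M)\longrightarrow W_{-2k}H_{2k}(\overline M)$$
*is an isomorphism, and the mixed Hodge structure on $H^*(\overline M)$ is of Hodge–Tate type.*

*Proof.* We work with coarse spaces. Filter $\overline M$ first by the number of nodes, then by the number of pairs $(i,v)$ such that $s_i$ vanishes on the component $v$, and finally by the number of distinct nonspecial zeros of the remaining sections. Each number is semicontinuous once the preceding ones are fixed. This gives a finite filtration by closed subsets, on whose successive differences the refined type is locally constant.

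Fix a refined type, and label the components and the zeros. A component with at most one special point or zero would be contracted and unstable, so none occurs. The positions of these points therefore vary in a product $\prod_v M_{0,k_v}$, where a factor with $k_v=2$ is read as a point.

Given the positions, each $s_i$ is determined up to one nonzero scalar on each connected component of $\{s_i\neq0\}$. The group $T$ and the scalings of two-pointed components act on these scalars through a homomorphism of tori. The labelled locus is thus a torsor under a torus over $\prod_v M_{0,k_v}$. The torsor is trivial, because the base has trivial Picard group.

Each locus is therefore a finite quotient of the complement $Y$ of a hyperplane arrangement in affine space. The Chow group of $Y$ is spanned by $[Y]$, and $H^j(Y)$ is pure of type $(j,j)$. The first and last assertions follow by excision.

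Moreover, $H^1(Y)$ is spanned by logarithmic differentials of units. So for every $k$, the map $A_k(Y)\to W_{-2k}H^{BM}_{2k}(Y)$ is bijective, and the higher Chow group $A_k(Y,1)$ surjects onto $\operatorname{gr}^W_{-2k}H^{BM}_{2k+1}(Y)$. Both properties pass to finite quotients. As in [To], we add the loci one at a time as open subsets. The five lemma, applied to the two localization sequences, gives the second assertion. ∎

## 2. Substrata and their resolutions

**Notation.** On a smooth chart of $\mathfrak B$, choose a set $B$ of disjoint sections of $\mathcal C$ avoiding the special points. Take enough sections on each component that every $L_i(-B)$ has negative degree on all components of all fibres. Then $\mathrm{Sec}_i$ is the kernel of the map of vector bundles
$$\pi_*(L_i|_B)\longrightarrow R^1\pi_*L_i(-B).$$
In particular it is closed in $\pi_*(L_i|_B)$. We trivialize $L_i$ along $B$.

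Let $\mathfrak B_\tau$ be the normalization of the closure of $\mathfrak B_\tau^\circ$. It is smooth, and the complement of $\mathfrak B_\tau^\circ$ is a normal crossings divisor. Over $\mathfrak B_\tau^\circ$, the space $\mathrm{Sec}_i$ is a subbundle of $\pi_*(L_i|_B)$. Its Plücker coordinates $p_J$ are indexed by the subsets $J\subset B$ whose cardinality is the rank of this subbundle.

**Lemma 2.1.** *Locally on $\mathfrak B_\tau$, the ratio of two Plücker coordinates which are not identically zero is a unit times a Laurent monomial in the boundary equations.*

*Proof.* The coordinate $p_J$ is nonzero at a point exactly when $H^0(C,L_i(-J))=0$. The type of $L_i(-J)$ is locally constant over $\mathfrak B^\circ_\tau$. By Lemma 1.2, $p_J$ vanishes there either identically or nowhere. The divisor of a ratio is therefore supported on the boundary. ∎

**Proposition 2.2.** *Suppose $M_\tau\ne\emptyset$. There is a projective toroidal modification $\widetilde{\mathfrak B}_\tau\to\mathfrak B_\tau$, with smooth source, over which $\mathrm{Sec}|_{\mathfrak B^\circ_\tau}$ extends to a vector bundle $\mathbb V$ closed in the pullback of $\mathrm{Sec}$. The locus $\widetilde M_\tau\subset\mathbb V$ without base points is a smooth proper Deligne–Mumford stack with normal crossings boundary. It resolves the closure of $M_\tau$.*

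*Proof.* Each $\mathcal F_i$ is locally free over $\mathfrak B_\tau^\circ$, so it defines a section of its Grassmannian of quotients of that rank. Take the closure of the resulting section in the product of these Grassmannians over $\mathfrak B_\tau$. This closure is projective over $\mathfrak B_\tau$. Locally it is the graph of the rational map given by the Plücker coordinates, so by Lemma 2.1 it is the blow-up of a monomial ideal. Its normalization is a toroidal modification. Functorial toroidal resolution [KKMS], [AW] then gives $\widetilde{\mathfrak B}_\tau$.

The universal quotients define $\mathbb V$. The open substack $\widetilde M_\tau$ is smooth over $\widetilde{\mathfrak B}_\tau$. It is also closed in $\overline M\times_{\mathfrak B}\widetilde{\mathfrak B}_\tau$, hence representable and proper over $\overline M$. Nothing has changed over $M_\tau$. ∎

For the rest of the paper we assume $M\ne\emptyset$, and we make this construction explicit for the main component.

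**Notation.** We root every tree at the first marking. An edge $e$ runs from $e^-$ to $e^+$, away from the root. A *flag* is an edge or a leg, so flags correspond to special points. We write $e<h$ when the edge $e$ lies strictly between the root and the flag or vertex $h$.

The *edge lengths* $\ell_e\ge0$ are coordinates on a cone attached to each type, with lattice $\ell_e\in r_e\mathbb Z$. Edge contractions and automorphisms glue these cones into a generalized cone complex $\Sigma$. A monomial $\prod t_e^{n_e}$ has *order* $\sum n_e\ell_e/r_e$, a linear function on the cone.

Let $a_i\in\mathbb Z$ be the degree of $L_i$ minus the sum of its ages at the markings. Let $a_{i,e}\in\mathbb Q$ be the degree of $L_i$ beyond $e$, minus the sum of its ages at the markings beyond $e$.

**Definition 2.3.** Suppose $a_i\ge0$. An *$i$-configuration* $J$ is a placement of $a_i+1$ points on the vertices of a tree, repetitions allowed. If $j_e$ of the points lie beyond $e$, set
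$$\nu_{i,J}=\sum_e\left(\binom{j_e}{2}-j_e\,a_{i,e}\right)\ell_e,\qquad \nu_i=\min_J\nu_{i,J}.$$
For $a_i<0$, set $\nu_i=0$. A smooth projective subdivision $\widetilde\Sigma$ of $\Sigma$ is *admissible* if every $\nu_i$ is linear on each of its cones.

The $\nu_i$ are compatible with contractions and are concave on each cone. Their domains of linearity form a projective subdivision, so admissible subdivisions exist. We fix one, and denote by $\widetilde{\mathfrak B}\to\mathfrak B$ the corresponding modification. The interior of a cone $\sigma\in\widetilde\Sigma$ consists of metrics on a single tree, called the tree of $\sigma$. A configuration $J$ on this tree is *minimal on $\sigma$* if $\nu_{i,J}=\nu_i$ on $\sigma$.

**Definition 2.4.** Fix $\sigma\in\widetilde\Sigma$. An index $i$ with $a_i\geq 0$ is *active*

* at a vertex $v$, if some minimal $i$-configuration has a point on $v$;
* at a leg, if it is active at the adjacent vertex and $L_i$ has trivial monodromy at the leg;
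* at an edge $e$, if two minimal $i$-configurations differ by moving one point from $e^-$ to $e^+$.

An index with $a_i<0$ is nowhere active. For a primitive collection $P$ and a vertex or flag $y$, let $P(\sigma,y)$ be the set of $i\in P$ active at $y$.

**Proposition 2.5.**

a) *The bundle $\pi_*L_i$ on the locus of smooth curves extends to a vector bundle $\mathcal V_i$ on $\widetilde{\mathfrak B}$, closed in the pullback of $\mathrm{Sec}_i$. The locus $\widetilde M\subset\mathbb V=\bigoplus_i\mathcal V_i$ without base points resolves the main component, and $\widetilde M\setminus M$ is a normal crossings divisor.*

b) *Let $x$ be a point of the stratum $\sigma$ of $\widetilde{\mathfrak B}$. Let $q$ be a nonspecial point on the component $y$ of $C_x$, or the special point $y$. Some section in $\mathcal V_{i,x}$ is nonzero at $q$ if and only if $i$ is active at $y$.*

*Proof.* If $a_i<0$, then $\mathcal V_i=0$. Assume $a_i\ge0$, and choose $B$ with at least $a_i+1$ points on every component. A subset $J\subset B$ of cardinality $a_i+1$ determines a configuration, and every configuration arises this way.

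a) We claim that $p_{J'}/p_J$ has order $\nu_{i,J'}-\nu_{i,J}$. It is enough to treat $J=J_0\cup\{b\}$ and $J'=J_0\cup\{b'\}$. Let $s_{J,b}$ be the section of $L_i$ on smooth fibres which vanishes on $J_0$ and has value $1$ at $b$. By Cramer's rule, $p_{J'}/p_J=\pm s_{J,b}(b')$.

Consider a one-parameter smoothing of a curve whose only node is $e$, and let $E$ be the component beyond $e$. On the coarse surface $xy=t$, the $\mathbb Q$-divisor of $s_{J,b}$ is the sum of $J_0$, the markings weighted by their ages, a multiple $\phi E$, and a multiple of the whole fibre. Let $j$ be the number of points of $J_0$ on $E$. Taking degrees on $E$ and using $E^2=-1$ gives $\phi=j-a_{i,e}$. This is the change in the coefficient of $\ell_e$ in $\nu_{i,J}$ when the remaining point moves outward across $e$. The claim follows.

Near $x$, take $J$ minimal on $\sigma$. All ratios $p_{J'}/p_J$ are then regular, so the subbundle extends, with frame $\{s_{J,b}\}_{b\in J}$. The extension lies in the closed substack $\mathrm{Sec}_i$. It is the closure of its restriction to the locus of smooth curves, so the local extensions glue. The remaining assertions follow as in Proposition 2.2.

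b) By the claim, the nonzero Plücker coordinates of $\mathcal V_{i,x}$ are exactly those of the minimal configurations. If $q$ is nonspecial, choose $B$ with a section through $q$. Evaluation at $q$ is nonzero on $\mathcal V_{i,x}$ exactly when $q$ belongs to some $J$ with $p_J(x)\ne0$. This is the assertion for vertices.

Now let $J$ be minimal, and consider the zero divisor of $s_{J,b}$ on the total space of the curve. Its horizontal components are the sections in $J\setminus\{b\}$ and the markings where $L_i$ has nontrivial monodromy. Its other components lie over the boundary, and meet $C_x$ in unions of irreducible components.

Hence $s_{J,b}$ is nonzero at a marking with trivial monodromy exactly when it does not vanish identically on the adjacent component. It is nonzero at the node $e$ exactly when it vanishes identically on neither $e^-$ nor $e^+$. The latter condition says that both configurations obtained by adding to $J\setminus\{b\}$ a point on $e^-$ or on $e^+$ are minimal. As the $s_{J,b}$ form a frame for every minimal $J$, the assertion for flags follows. ∎

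## 3. The Chow ring

The space $\widetilde M$ is obtained from a simpler stack by removing two loci. On the first, special points collide. On the second, the sections have a base point. We begin by constructing a stack on which collisions are allowed.

### Trees of affine lines

For a type $\tau$, consider the following data over a scheme:

1. a line bundle $\mathcal O(e)$ with a section $t_e$ for each edge, and a line bundle $N_v$ for the root vertex;
2. a torsor $A_v$ under $N_v$ for each vertex, where $N_{e^+}:=N_{e^-}\otimes\mathcal O(e)^{-r_e}$;
3. an affine map $A_{e^+}\to A_{e^-}$ with linear part $t_e^{r_e}$, for each edge;
4. a section of $A_v$ for each leg at $v$ other than the root.

Where $t_e$ is invertible, the map in (3) is an isomorphism, and the data are equivalent to data for the tree with $e$ contracted. Gluing along these equivalences and along automorphisms of types gives a smooth Artin stack $\mathfrak S$. It is smooth over the Artin fan of $\Sigma$, which records only the pairs $(\mathcal O(e),t_e)$.

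At a geometric point, contract the edges with $t_e\neq0$. Each flag $h$ leaving a vertex $v$ away from the root then defines a point $z_h\in A_v$. Let $\mathfrak S^\circ\subset\mathfrak S$ be the open substack where, for every $v$, these points are distinct. A tilde will denote pullback to the subdivision $\widetilde\Sigma$.

**Lemma 3.1.** *There is a morphism $\widetilde{\mathfrak B}\to\widetilde{\mathfrak S}^\circ\times BT$ which is a gerbe with finite band. In particular, it induces an isomorphism of Chow rings.*

*Proof.* In a versal family of coarse curves, contraction onto the component $v$ gives a $\mathbb P^1$-bundle. Let $A_v$ be the complement of the image of the root. It is a torsor under the cotangent line $N_v$ along that section.

The birational map $A_{e^+}\dashrightarrow A_{e^-}$ is an isomorphism where the node $e$ is smoothed. At the generic point of $\{t_e=0\}$ it has the form $u\mapsto z_e+t_e^{r_e}u$. Its coefficients are therefore regular everywhere, by normality.

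This defines a morphism to $\mathfrak S^\circ$ from the stack of twisted curves labelled by our types. Both stacks are smooth over the Artin fan. On each fibre the morphism is an isomorphism, since a rooted tree of projective lines is the same as a collection of affine lines with distinct points $z_h$. So the two stacks are isomorphic.

A line bundle on a genus 0 twisted curve is determined by its type, and $H^1(\mathcal O)=0$. Thus $\mathfrak B\to\mathfrak S^\circ$ is a $T$-gerbe. Choose $k>0$ killing all monodromies. The $k$-th power of the universal torsor, restricted to the root, defines a map $\mathfrak B\to BT$, which is the $k$-th power on the band. Hence $\mathfrak B\to\mathfrak S^\circ\times BT$ is a gerbe banded by $T[k]$. We pull it back to $\widetilde\Sigma$. ∎

### Piecewise polynomials

**Notation.** Let $R$ be the symmetric algebra of the rational character group of $T$. A character stands for the first Chern class of the associated line bundle at the root. In particular, $D=(D_1,\dots,D_N)$ is a vector of divisor classes. Let $\psi$ be the cotangent class of the coarse curve at the root. Set
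$$\mathbf B=PP(\widetilde\Sigma)\otimes R[\psi],$$
where $PP(\widetilde\Sigma)$ is the ring of continuous functions which are polynomial, with rational coefficients, on each cone.

For a cone $\sigma$, let $R_\sigma$ be the ring of polynomial functions on $\sigma$ with coefficients in $R[\psi]$. Let $\delta_\sigma$ be the product of the coordinates dual to the primitive ray generators of $\sigma$. Given a face map $\iota:\sigma\to\sigma'$, we identify these coordinates with the corresponding ones on $\sigma'$, so that $R_\sigma\subset R_{\sigma'}$.

A *function on the star of $\sigma$* is a compatible family of elements $f_\iota\in R_{\sigma'}$, one for each face map $\iota:\sigma\to\sigma'$. Its *transfer* $\operatorname{Tr}_\sigma(f)\in\mathbf B$ is defined by
$$\operatorname{Tr}_\sigma(f)\big|_{\sigma'}=\sum_{\iota:\sigma\to\sigma'}\delta_\sigma f_\iota .$$
Face maps include the data of a contraction of trees, so automorphisms are counted.

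Let $\widetilde{\mathfrak S}(\sigma)$ be the stack of points of $\widetilde{\mathfrak S}$ together with a face map from $\sigma$ to the cone of the point. It is smooth, and finite unramified over $\widetilde{\mathfrak S}$. Define $\widetilde{\mathfrak B}(\sigma)$ in the same way.

**Lemma 3.2.** *We have $A^*(\widetilde{\mathfrak S}\times BT)=\mathbf B$. The Chow ring of $\widetilde{\mathfrak S}(\sigma)\times BT$ is the ring of functions on the star of $\sigma$, and pushforward is $\operatorname{Tr}_\sigma$.*

*Proof.* The argument is the usual one for Artin fans; compare [MPS]. The stratum $\sigma$ is the quotient of a vector space by a linear group. This group is an extension of the finite group $\operatorname{Aut}\sigma$ by a connected solvable group with maximal torus $\mathbb G_m^{\dim\sigma}\times\mathbb G_m\times T$. The Chow ring of the stratum is therefore $R_\sigma^{\operatorname{Aut}\sigma}$.

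In the same way, the part of the stack lying over the chart $[\mathbb A^{\dim\sigma}/\mathbb G_m^{\dim\sigma}]$ has Chow ring $R_\sigma$. So the restrictions of a class to the strata are compatible along faces, and define an element of $\mathbf B$.

Add the strata in order of increasing codimension. The normal bundle of the stratum $\sigma$ has Euler class $\delta_\sigma$, which is not a zero divisor. By excision, a class with zero restriction to every stratum is zero.

Conversely, suppose an element of $\mathbf B$ vanishes on all cones preceding $\sigma$. On $\sigma$ it equals $\delta_\sigma g$ with $g$ invariant. Subtracting the pushforward of $g/|\operatorname{Aut}\sigma|$ makes it vanish on $\sigma$ as well. This proves surjectivity.

The same argument applies to $\widetilde{\mathfrak S}(\sigma)$. Over the chart of $\sigma'$, this stack is the disjoint union of the coordinate subspaces indexed by the maps $\iota$. That gives the formula for pushforward. ∎

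### The relations

**Notation.** For a vertex $v$, set
$$\psi_v=\psi-\sum_{e<v}\ell_e .$$
This is $c_1(N_v)$. Let $d\in\mathbb Q^N$ be the vector of degrees of the $L_i$, and let $d_h$ be the vector of their degrees beyond the flag $h$. Thus $d_h=d$ for the root and $d_h=0$ for the other legs. Set
$$D_h=D+(d-d_h)\psi-\sum_{e<h}(d_e-d_h)\,\ell_e. \tag{3.1}$$

Fix a cone $\sigma$. The flags of its tree persist in every tree of its star, so $D_h$ is a vector of functions on the star. If two flags $h,h'$ leave the same vertex of the tree of $\sigma$, let $h\wedge h'$ be the last vertex common to the paths from the root to $h$ and to $h'$. Then $\psi_{h\wedge h'}$ is also a function on the star.

Now let $v$ be a vertex of the tree of $\sigma$, entered from the root through the flag $h$. In a tree of the star, let $S$ be the subtree contracted to $v$, with first vertex $v_0$. Let $b$ be the vector of degrees on $S$, and $b_e$ the vector of degrees on the part of $S$ beyond an edge $e$ of $S$. Put
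$$D^S_e=D_h+(b-b_e)\psi_{v_0}-\sum_{e'\in S,\ e'<e}(b_{e'}-b_e)\,\ell_{e'} .$$
For a polynomial $F$ in $N$ variables, write $\partial F(x;b,u)=\big(F(x+bu)-F(x)\big)/u$, which is again a polynomial. Define
$$\int_vF=\partial F(D_h;b,\psi_{v_0})+\sum_{e\in S}\Big(\partial F(D^S_e;b_e,\psi_{e^+})-\partial F(D^S_e;b_e,\psi_{e^-})\Big). \tag{3.2}$$
The term of $e$ vanishes when $\ell_e=0$, so this too is a function on the star.

Over $\widetilde{\mathfrak B}(\sigma)$, the universal curve is glued from families $\mathcal C_v$ of nodal curves, one for each vertex of the tree of $\sigma$. The next lemma is proved in the Appendix.

**Lemma 3.3.** *On $\widetilde{\mathfrak B}(\sigma)$, the restriction of $(c_1(L_1),\dots,c_1(L_N))$ to the special point $h$ is $D_h$. The pushforward of $F(c_1(L_1),\dots,c_1(L_N))$ from $\mathcal C_v$ is $\int_vF$.*

For a set $Q\subset\{1,\dots,N\}$, let $F_Q(x)=\prod_{i\in Q}x_i$, with $F_\emptyset=1$.

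**Theorem 3.4.** *Let $X$ be a smooth toric Deligne–Mumford stack with projective coarse space. Let $\widetilde M$ be the resolution of the main component of $\overline M_{0,m}(X,\beta)$, $m\geq1$, defined by an admissible subdivision $\widetilde\Sigma$. Then*
$$A^*(\widetilde M)=\mathbf B/I,$$
*where the ideal $I$ is spanned by the following elements:*

1. $\operatorname{Tr}_\sigma\big(g\,\psi_{h\wedge h'}\big)$, *for distinct flags $h,h'$ leaving the same vertex away from the root;*
2. $\operatorname{Tr}_\sigma\big(g\,F_{P(\sigma,h)}(D_h)\big)$, *for every flag $h$;*
3. $\operatorname{Tr}_\sigma\big(g\int_vF_{P(\sigma,v)}\big)$, *for every vertex $v$.*

*Here $\sigma$ runs over the cones of $\widetilde\Sigma$, $g$ over $R_\sigma$, and $P$ over the primitive collections. Flags and vertices are those of the tree of $\sigma$.*

*Proof.* We use the following consequence of excision twice. Let a stack be filtered by closed substacks. For each successive difference, choose classes on the corresponding closed substack whose restrictions span the Chow group of that difference. Then all the chosen classes together span the Chow group of the stack.

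*Collisions.* Let $Z_1$ be the complement of $\widetilde{\mathfrak S}^\circ\times BT$ in $\widetilde{\mathfrak S}\times BT$. We filter it by the cones. After labelling the tree, the part of $Z_1$ over the stratum $\sigma$ is the union of the hyperplanes $z_h=z_{h'}$. Each hyperplane is the quotient of a vector space by the solvable group in the proof of Lemma 3.2. Its Chow group is therefore generated over $R_\sigma$ by its fundamental class.

The difference $z_h-z_{h'}$ extends over $\widetilde{\mathfrak S}(\sigma)$: map both points to $A_{h\wedge h'}$ and subtract. The result is a section of $N_{h\wedge h'}$. Wherever it vanishes, two flags leaving $h\wedge h'$ collide, so its zero locus maps into $Z_1$. Its localized Euler class, multiplied by the elements $g$, provides the required classes on $Z_1$.

By Lemmas 3.1 and 3.2, and homotopy invariance,
$$A^*(\mathbb V)=A^*(\widetilde{\mathfrak B})=\mathbf B/\langle\text{elements (1)}\rangle .$$

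*Base points.* Let $Z_2\subset\mathbb V\times_{\mathfrak B}\mathcal C$ be the closed substack of pairs consisting of sections and a base point. Its projection onto $\mathbb V\setminus\widetilde M$ is proper, surjective and of Deligne–Mumford type, hence surjective on rational Chow groups [BS, Appendix B]. So the kernel of the surjection $A^*(\mathbb V)\to A^*(\widetilde M)$ is the image of $A_*(Z_2)$.

Filter $Z_2$ by the cone $\sigma$, and then by the position $y$ of the base point. This position is a flag or the nonspecial part of a component. Let $\mathcal C^\circ_y$ be the corresponding stratum of the universal curve, over the open stratum of $\widetilde{\mathfrak B}(\sigma)$. If $y$ is a flag, $\mathcal C^\circ_y$ is a finite gerbe over that stratum. If $y$ is a vertex, it is open in the affine bundle $A_y$. In both cases $R_\sigma$ surjects onto $A^*(\mathcal C^\circ_y)$.

By Proposition 2.5 b), the evaluation $\mathcal V_i\to L_i$ on $\mathcal C_y^\circ$ is surjective when $i$ is active at $y$, and zero otherwise. The part of $Z_2$ over $\mathcal C^\circ_y$ is thus the union, over all $P$, of the vector subbundles
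$$W_P=\{s_i=0\text{ at the chosen point, for all }i\in P(\sigma,y)\}.$$
Its Chow group is spanned by the classes $g\cap[W_P]$.

It remains to extend these classes. Let $\mathcal C_y$ be the special point $y$, or the subcurve $y$, over all of $\widetilde{\mathfrak B}(\sigma)$. On the pullback of $\mathbb V$ to $\mathcal C_y$, consider the tautological section of $\bigoplus_{i\in P(\sigma,y)}L_i$. The inactive sections vanish on a dense open subset of this reduced stack, hence everywhere on it. So the zero locus of the tautological section maps into $Z_2$.

The localized Euler class of this section restricts to $[W_P]$ over $\mathcal C^\circ_y$. Its products with the elements $g$ are therefore the required extensions. By Lemma 3.3, their images in $A^*(\mathbb V)$ are, up to nonzero rational factors, the elements (2) when $y$ is a flag and the elements (3) when $y$ is a vertex. ∎

**Proposition 3.5.** *The cycle map identifies $A^*(\widetilde M)$ with $H^*(\widetilde M)$. The same holds for each $\widetilde M_\tau$ of Proposition 2.2.*

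*Proof.* A stack $Y$ has the Chow–Künneth generation property if $A_*(Y)\otimes A_*(Y')\to A_*(Y\times Y')$ is surjective for all $Y'$. By [CL, §3.1], the property holds for $B\mathbb G_m$. It is preserved by products, open substacks, affine bundles, finite gerbes and finite surjections, and it can be checked on a stratification. For a smooth proper Deligne–Mumford stack, it implies that the cycle map is an isomorphism.

By Lemma 3.1 and the proof of Lemma 3.2, the strata of $\mathfrak B$ have this property. Up to finite covers, the strata of a toroidal modification are torus bundles over them, hence open in vector bundles. So $\widetilde{\mathfrak B}$ and $\widetilde{\mathfrak B}_\tau$ have the property, and so do open substacks of vector bundles over them. ∎

**Example 3.6.** For $X=\mathbb P^n$, each $a_{i,e}$ is the degree beyond $e$. The coefficient of $\ell_e$ in $\nu_{i,J}$ is least when $j_e$ equals $a_{i,e}$ or $a_{i,e}+1$. This is achieved on all edges at once by putting on each vertex as many points as its degree, and one further point anywhere. So $\Sigma$ itself is admissible, every index is active everywhere, and $\widetilde M=\overline M$.

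For $m=1$, the functions $-\ell_e$ play the role of the generators $T_h$ of [MM], and the elements (1) correspond to their relations $T_hT_{h'}(\psi+\sum T_{h''})$. In degree 1 there is a single tree. The relations are then $H^{n+1}$ and $\big((H+\psi)^{n+1}-H^{n+1}\big)/\psi$, those of the variety of pointed lines.

**Example 3.7.** Let $X=\mathbb F_2$, with negative section $E$, fibre $f$ and disjoint section $E_\infty$, and let $\beta=E+2f$. Then $a_E=0$, so an $E$-configuration is a single point. Consider the type with the root on $E$ and two fibres attached. On its cone,
$$\nu_E=\min(0,-\ell_1,-\ell_2),$$
so the cone must be divided along $\ell_1=\ell_2$.

On the half $\sigma$ where $\ell_1>\ell_2$, the index $E$ is active only on the first fibre. Take $P=\{E,E_\infty\}$ and let $v$ be the second fibre. Then $\int_vF_{P(\sigma,v)}=E_\infty\cdot f=1$, and relation (3) reads $\operatorname{Tr}_\sigma(g)=0$. Geometrically, a smoothing of such a map must open its two nodes at the same rate.

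**Example 3.8.** Let $X=\mathbb P(4,6)=\overline{\mathcal M}_{1,1}$, with one untwisted marking. Then $M$ parametrizes Weierstrass fibrations of given height over a pointed rational curve, with at worst nodal fibres. In every height, $\widetilde M$ is a smooth normal crossings compactification of $M$ carrying a family of twisted stable maps. Theorem 3.4 presents its cohomology ring, with $R=\mathbb Q[\lambda]$, $D=(4\lambda,6\lambda)$ and the single primitive collection $\{1,2\}$.

## 4. Appendix

We prove Lemma 3.3. Raising the torsor to a power, we may work on coarse curves. Both formulas concern a single rooted family of curves with line bundles, so it is enough to prove them on the smooth universal base and pull back. We write $L$ for the vector of the classes $c_1(L_i)$. Let $E_e$ be the divisor in the universal curve formed by the part beyond the node $e$.

*Formula (3.1).* Cut the curve at $h$ and keep the part containing the root. On it $L$ has degree $d-d_h$, and it has degree $d_e-d_h$ beyond an edge $e<h$. So we may assume that $h$ is a leg.

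The class $L+\sum_ed_eE_e$ has degree $d$ on the root component and degree zero on the others. It therefore equals $d\,[p_1]+\pi^*K$ for some vector of divisor classes $K$. Restriction to $p_1$ gives $D=-d\psi+K$. Restriction to $h$ gives $L|_h+\sum_{e<h}d_e\ell_e=K$. Eliminating $K$ proves (3.1), which is the relation of Lee and Pandharipande [LP].

*Formula (3.2).* First let $p$ be a $\mathbb P^1$-bundle with a section $\infty$ of cotangent class $u$. Let $\xi$ be a vector of divisor classes of degree $b$, restricting to $x$ on the section. Then $\xi=x+bu+b[\infty]$ and $[\infty]^2=-u[\infty]$, so
$$p_*F(\xi)=\partial F(x;b,u). \tag{4.1}$$

Regard $\mathcal C_v$ as a curve rooted at $h$, whose other legs are the remaining flags of $v$. Give each edge a weight, equal to the $\theta$-degree beyond it plus the number of legs beyond it. By stability, the weight increases strictly towards the root.

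As in the construction of the intermediate spaces of [MM], we contract the tails in order of increasing weight. At each step the tails being contracted are disjoint $\mathbb P^1$-bundles $E_e$ over boundary divisors. The local equation $xy=t$ shows that the contraction is a blow-down. The class $L'=L+\sum b_eE_e$, summed over these tails, descends to the contracted curve. We end with a $\mathbb P^1$-bundle, and (4.1) gives the first term of (3.2).

It remains to compute the change in the pushforward caused by one tail. Write $\psi_\pm=\psi_{e^\pm}$, so that $\ell_e=\psi_--\psi_+$. Earlier twists are supported away from the node $e$, so $L$ restricts to $x=D_e^S$ there. On the tail, the class $E_e$ has degree $-1$ and restricts to $\psi_-$ at the node. Hence $L'$ restricts on the tail to $x+b_e\psi_-$. Put
$$G(w)=\frac{F\big(x+b_e(\psi_--w)\big)-F(x+b_e\psi_-)}{w}.$$
The contribution of this tail to $F(L)-F(L')$ is $G(E_e)\cap[E_e]$. By (4.1), its pushforward to the base is
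$$\ell_e\,\frac{G(\ell_e)-G(\psi_-)}{\psi_+}
=\frac{F(x+b_e\psi_+)-F(x)}{\psi_+}-\frac{F(x+b_e\psi_-)-F(x)}{\psi_-}.$$
This is an identity of polynomials, which follows from $\ell_e/(\psi_+\psi_-)=1/\psi_+-1/\psi_-$. The right side is the term of $e$ in (3.2). ∎
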